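# A quantum Sabidussi–Vizing theorem: quantum symmetries of Cartesian, direct and strong products of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quantum automorphism group of every connected graph in terms of its Cartesian prime factors. We do the same for direct and strong products, under the hypotheses of the corresponding classical theorems. We also characterize all graphs X for which X□X or X×X has no quantum symmetry, answering a question of Banica and Bichon. Finally, prime factorization is shown to be unique up to quantum isomorphism.

## 1. Introduction

Graphs are finite, nonempty and undirected, and are identified with their vertex sets. They are simple, except that loops are allowed in factorizations with respect to the direct product, which is defined on adjacency matrices by $A_{X\times Y}=A_X\otimes A_Y$. A graph is *prime* for a given product if it has at least two vertices and is not a product of two graphs with at least two vertices each. *Twins* are distinct vertices with the same neighbourhood.

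A *magic unitary* is a matrix $u$ of projections in a nonzero unital C\*-algebra, with all row and column sums equal to 1. The entries of a row or column are then mutually orthogonal, and $u^*=u^T=u^{-1}$. A *quantum isomorphism* $X\to Y$ is a magic unitary $(u_{xy})_{x\in X,y\in Y}$ with $A_Xu=uA_Y$.

Let $\mathcal O(X,Y)$ be the universal C\*-algebra for these relations. It is zero if $X$ and $Y$ are not quantum isomorphic. The algebra $\mathcal O(X,X)$ defines Banica's quantum automorphism group $\operatorname{Qut}(X)$. The graph $X$ has *no quantum symmetry* if this algebra is commutative.

### The problem and previous results

Sabidussi and Vizing showed that every isomorphism between Cartesian products of connected prime graphs acts factor by factor, up to a permutation of the factors [8, Ch. 6].

Banica and Bichon [2, §5] raised the problem of computing $\operatorname{Qut}(X\square X)$ and $\operatorname{Qut}(X\times X)$, and expected that it has no simple solution. They also asked which graphs $X$ have the property that $X\square X$ or $X\times X$ has no quantum symmetry. To my knowledge, the best previous results are the following.

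- For connected regular graphs with spectra $\{\lambda_i\}$ and $\{\mu_k\}$, one has $\operatorname{Qut}(X\square Y)=\operatorname{Qut}(X)\times\operatorname{Qut}(Y)$ if $\{\lambda_i-\lambda_j\}\cap\{\mu_k-\mu_l\}=\{0\}$. A similar condition on ratios covers $X\times Y$ [2, Thm. 4.1]. These conditions exclude repeated factors.
- The hypercube $K_2^r=K_2\square\cdots\square K_2$ has quantum automorphism group $O_r^{-1}$, which is nonclassical for $r\ge2$ (Banica, Bichon and Collins [3]).
- Hamming graphs satisfy $\operatorname{Qut}(K_m^{\square n})=S_m^+\wr S_n$ for $m\ge3$ (Gromada [7], after the cases with $m=3$ in [2, 13]).

For the lexicographic product a general theorem is known, due to Chassaniol [5] and to Árnadóttir, van Dobben de Bruyn, Kar, Roberson and Zeman [1].

### New results

All tensor products of C\*-algebras are maximal.

**Theorem A.** *Let $X=K_2^r\square X_1\square\cdots\square X_n$ and $Y=K_2^s\square Y_1\square\cdots\square Y_m$, where $r,s\ge0$ and the $X_i,Y_j$ are connected Cartesian-prime graphs other than $K_2$. Then $\mathcal O(X,Y)=0$ unless $r=s$ and $n=m$. In that case*
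$$\mathcal O(X,Y)\cong\bigoplus_{\kappa\in S_n}\mathcal O(K_2^r,K_2^r)\otimes\mathcal O(X_{\kappa(1)},Y_1)\otimes\cdots\otimes\mathcal O(X_{\kappa(n)},Y_n).\tag{1}$$
*On generators, the isomorphism is $u_{xy}\mapsto\bigoplus_\kappa u_{x_0y_0}\otimes u_{x_{\kappa(1)}y_1}\otimes\cdots\otimes u_{x_{\kappa(n)}y_n}$, where $x_0,y_0$ are the hypercube coordinates.*

**Theorem B.** *Let $X=X_1\times\cdots\times X_n$ and $Y=Y_1\times\cdots\times Y_m$ be direct products of connected, non-bipartite, twin-free prime graphs. Then $\mathcal O(X,Y)=0$ unless $n=m$, and in that case (1) holds without the hypercube term. The same is true for strong products of connected prime graphs in which distinct vertices have distinct closed neighbourhoods.*

In particular, let $X_1,\dots,X_t$ be connected Cartesian primes other than $K_2$, no two of them quantum isomorphic. Then
$$\operatorname{Qut}\big(K_2^r\square X_1^{\square n_1}\square\cdots\square X_t^{\square n_t}\big)=O_r^{-1}\times\prod_{i=1}^t\operatorname{Qut}(X_i)\wr S_{n_i}.$$
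Here $G\wr S_n=G^n\rtimes S_n$ is the ordinary wreath product, not the free one. Indeed, (1) sends $u$ to the magic unitary of the product action, so it respects the comultiplication. Theorem B gives the same formula, without $O_r^{-1}$, for direct and strong products.

The next result answers the question of Banica and Bichon for all graphs.

**Theorem C.** *Let $X$ be any simple graph with at least two vertices.*

1. *$X\square X$ has no quantum symmetry if and only if $X$ is connected, has no Cartesian factor $K_2$, and has no quantum symmetry.*
2. *$X\times X$ has no quantum symmetry if and only if $X$ is connected, non-bipartite, twin-free, and has no quantum symmetry.*

Unique factorization needs no assumption on twins.

**Theorem D.** *Fix the Cartesian, strong or direct product. Two connected graphs, assumed non-bipartite in the direct case, are quantum isomorphic if and only if their prime factors can be matched in quantum isomorphic pairs.*

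Quantum isomorphism is equivalent to equality of homomorphism counts from all planar graphs [11]. These counts therefore determine the number of Cartesian prime factors of a connected graph.

We do not compute $\operatorname{Qut}$ for direct products that are bipartite or have twins. There even the classical factor-by-factor description fails.

### Method

The starting point is an idea of Cai, Guo, Gavrilyuk and Ponomarenko [4]. They show that the 6-dimensional Weisfeiler–Leman algorithm detects Cartesian factorizations. To do so, they lift an algebraic isomorphism of coherent configurations from vertices to pairs of vertices. They then recover the factors from the following theorem. The *direction* of an edge in a Cartesian product is the coordinate in which its ends differ.

**Feder's theorem** ([6]; [8, Thm. 23.2]). *Define two relations on the edges of a connected graph:*

- *$yy'\,\Theta\,zz'$ if $d(y,z')+d(y',z)\ne d(y,z)+d(y',z')$;*
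- *$yy'\,\tau\,yy''$ if $y',y''$ are distinct and nonadjacent, and $y$ is their only common neighbour.*

*In any Cartesian prime factorization, two edges have the same direction if and only if they are related by the transitive closure of $\Theta\cup\tau$.*

We likewise lift a quantum isomorphism to pairs. The lift need not preserve directions, as the hypercube shows. It does preserve the signed four-point expression that defines $\Theta$. Combining this with a maximum principle, we show that factors $K_2$ are the only obstruction.

## 2. Preliminaries

Fix a magic unitary $u$ indexed by $X\times Y$. A *kernel* is a real function $F$ on $X^2\sqcup Y^2$, viewed as a pair of matrices $F_X,F_Y$. Call it *coherent* if $F_Xu=uF_Y$. The following observation is standard; see [10].

**Lemma 1.** *$F$ is coherent if and only if $F(x,x')=F(y,y')$ whenever $u_{xy}u_{x'y'}\ne0$.*

*Proof.* Multiply the $(x,y')$ entry of $F_Xu-uF_Y$ by $u_{xy}$ on the left and by $u_{x'y'}$ on the right. The result is $(F(x,x')-F(y,y'))u_{xy}u_{x'y'}$. Summing over $x'$ and $y$ recovers the entry. ∎

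Relate $(x,x')$ to $(y,y')$ when $u_{xy}u_{x'y'}\neq0$. The classes of the equivalence relation this generates on $X^2\sqcup Y^2$ are called *colours*. Each colour meets both $X^2$ and $Y^2$. Taking adjoints shows that the transpose of a colour is a colour.

Coherent kernels are exactly those that are constant on colours. They include the identity and all-ones matrices. They are closed under matrix products, transposition and entrywise operations. Multiplying the indicator matrices of two colours gives:

> **(C)** For colours $R,R'$, the number of $c$ with $(a,c)\in R$ and $(c,b)\in R'$ depends only on the colour of $(a,b)$.

If $F$ is coherent, so is $(a,b)\mapsto F(a,a)$. If $u$ is a quantum isomorphism of connected graphs, then the powers $A^k$ are coherent. Hence so are the distance $d$ and the number of shortest paths.

An *arc* is an ordered pair of adjacent vertices. We write $u=\bigotimes_i v^i$ if the $v^i$ are magic unitaries, entries of different $v^i$ commute, and $u_{xy}=\prod_i v^i_{x_iy_i}$.

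**Lemma 2.** *Let $u:X_1\square\cdots\square X_n\to Y_1\square\cdots\square Y_n$ be a quantum isomorphism of connected graphs $X\to Y$. Suppose $u_{xy}u_{x'y'}=0$ whenever $(x,x')$ and $(y,y')$ are arcs of different directions. Then $u=\bigotimes_i v^i$ for quantum isomorphisms $v^i:X_i\to Y_i$.*

*Proof.* Fix $i$ and put $p_a^y=\sum_{x:\,x_i=a}u_{xy}$. If $(y,y')$ is an arc of direction other than $i$, then $p_a^yp_{a'}^{y'}=0$ for $a\ne a'$. Hence $p_a^y=p_a^yp_a^{y'}=p_a^{y'}$. By connectivity, $p_a^y$ depends only on $a$ and $b=y_i$. Call it $v^i_{ab}$.

Symmetrically, $\tilde v^i_{ab}=\sum_{y:\,y_i=b}u_{xy}$ is the same for all $x$ with $x_i=a$. The projections $v^i_{ab}$ and $\tilde v^i_{ab}$ are both positive multiples of $\sum_{x_i=a,\,y_i=b}u_{xy}$, so they are equal. Thus $v^i$ is a magic unitary.

Any two entries from different $v^i$ are sums of entries of one column of $u$, so they commute. Computing within column $y$ gives $u_{xy}=\prod_iv^i_{x_iy_i}$.

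Finally, suppose $v^i_{ab}v^i_{a'b'}\ne0$. Choose $y,y'$ that agree outside coordinate $i$, with $y_i=b$ and $y'_i=b'$. Some $u_{xy}u_{x'y'}$ with $x_i=a$ and $x'_i=a'$ is nonzero. By the product formula, $x$ and $x'$ agree outside coordinate $i$. So $d(a,a')=d(x,x')=d(y,y')=d(b,b')$, and Lemma 1 applies. ∎

## 3. Only factors K₂ can mix directions

Throughout this section, $u:X\to Y$ is a quantum isomorphism of connected simple graphs, and $X=X_1\square X_2$. The two factors need not be prime. Let $\varepsilon(x,w)=1$ if $x_1\ne w_1$, and $\varepsilon(x,w)=0$ otherwise. For $y,z\in Y$ put
$$P(y,z)=\sum_{x,w\in X}\varepsilon(x,w)\,u_{xy}u_{wz}.$$
Then $P(y,z)^*=P(z,y)$. Call an arc $e$ of $Y$ *rigid* if $P(e)$ is self-adjoint, and *mobile* otherwise. Reversing an arc preserves these properties.

**Proposition 3.** *Consider the directions of a Cartesian prime factorization of $Y$.*

*(a) If a direction contains a mobile arc, then its factor is $K_2$ and all its arcs are mobile.*

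*(b) On the arcs of any other direction, $P$ is constant. Its value is a projection commuting with all entries of $u$.*

### 3.1. A maximum principle

Call a colour *axial* if every pair of $X$ in it differs in exactly one of the two coordinates. Call a pair in $X$ or $Y$ axial if its colour is axial.

Arcs are axial. So are pairs at distance two with a unique common neighbour. Indeed, a pair of $X$ at distance two that differs in both coordinates has two common neighbours.

**Lemma 4.** *If three vertices of $Y$ are pairwise axial, then $P$ has the same value on all six ordered pairs. In particular, this value is self-adjoint.*

*Proof.* Let $\Gamma$ be the indicator of the axial pairs. It is a symmetric coherent kernel with zero diagonal. Three pairwise axial vertices of $X$ all differ in the same coordinate. For an axial pair $(y,z)$ we therefore obtain
$$\begin{aligned}
\sum_{z'}\Gamma(y,z')P(y,z')\Gamma(z',z)
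&=\sum_{x,w}\Big(\sum_{w'}\Gamma(x,w')\,\varepsilon(x,w')\,\Gamma(w',w)\Big)u_{xy}u_{wz}\\
&=\sum_{x,w}\Gamma^2(x,w)\,\varepsilon(x,w)\,u_{xy}u_{wz}\\
&=\Gamma^2(y,z)P(y,z).
\end{aligned}$$
The first equality uses Lemma 1 and $u\Gamma_Y=\Gamma_Xu$. The second holds because only axial pairs $(x,w)$ contribute. The third uses coherence of the matrix square $\Gamma^2$.

Thus $z\mapsto P(y,z)$ is harmonic on the finite graph that $\Gamma$ induces on $\{z:\Gamma(y,z)=1\}$. Applying linear functionals and the maximum principle, it is constant on connected components.

So $P(a,b)=P(a,c)$ for every ordering $a,b,c$ of our three vertices. Taking adjoints gives $P(b,a)=P(c,a)$. These equalities connect all six pairs. ∎

### 3.2. The cut of a mobile arc

A symmetric coherent kernel $F$ is *additive* if on $X$ it has the form $F(x,w)=F_1(x_1,w_1)+F_2(x_2,w_2)$. The distance is an example. For an arc $e=(y,y')$ put
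$$h_e(z)=d(y',z)-d(y,z).$$

**Lemma 5.** *Let $e=(y,y')$ be mobile. Then $h_e$ takes only the values $\pm1$. For every additive kernel $F$ and every $z\in Y$,*
$$F(y',z)-F(y,z)=\big(F(y,y')-F(y,y)\big)\,h_e(z).\tag{2}$$

*Proof.* For an arc $(a,a')$ and a vertex $c$ of the same graph, define the label
$$\ell(a,a';c)=\big(d(a',c)-d(a,c),\ F(a',c)-F(a,c)\big).$$
Suppose $\ell(y,y';\cdot)$ takes a value $\lambda$ different from its values at $y$ and $y'$. Among the vertices with label $\lambda$, choose $z$ nearest to $y$.

Let $(x,x',w)$ be any triple in $X$ whose three sides have the same colours as those of $(y,y',z)$. Then $w\ne x,x'$. By (C), the same combinations of label and distance occur for $(x,x')$ as for $(y,y')$. So $w$ is nearest to $x$ among the vertices with label $\lambda$.

Let $i$ be the direction of $(x,x')$. The label of a vertex depends only on its coordinate $i$. By minimality, $w$ agrees with $x$ and $x'$ in the other coordinate.

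By (C), every pair of $X$ with the colour of $(y,z)$ or $(y',z)$ extends to such a triple. Hence $y,y',z$ are pairwise axial. Lemma 4 now makes $e$ rigid, a contradiction.

So every vertex has the label of $y$ or the label of $y'$. This gives $h_e=\pm1$. It also gives (2), once we know that $F(y,y)=F(y',y')$. To see this, consider the self-adjoint elements $G(z)=\sum_xF_1(x_1,x_1)u_{xz}$. We have
$$\begin{aligned}
G(y)-G(y')&=\sum_{x,x'}\varepsilon(x,x')\big(F(x,x)-F(x',x')\big)u_{xy}u_{x'y'}\\
&=\big(F(y,y)-F(y',y')\big)P(e),
\end{aligned}$$
since only arcs $(x,x')$ contribute. As $P(e)$ is not self-adjoint, the scalar vanishes. ∎

For a mobile arc $e=(y,y')$, put $W_e=\{h_e=1\}$ and $W'_e=\{h_e=-1\}$. These sets partition $Y$. The set $W_e$ induces a connected subgraph, because a shortest path from any of its vertices to $y$ stays inside it.

Define
$$\gamma(a,b)=\frac{\text{number of shortest paths from $a$ to $b$}}{d(a,b)!}.$$
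Shortest paths in a Cartesian product are shuffles of shortest paths in the factors, so $\log\gamma$ is additive. Since $\gamma(y,y')=\gamma(y,y)=1$, formula (2) gives
$$\gamma(y,\cdot)=\gamma(y',\cdot)\qquad\text{for every mobile arc }(y,y').\tag{3}$$

Now let $z\in W_e$ and $k=d(y,z)$. The neighbours of $z$ at distance $k$ from $y'$ are of two disjoint kinds: all its neighbours at distance $k-1$ from $y$, and all its neighbours in $W'_e$. Counting shortest paths by their last edge gives
$$(k+1)\gamma(y',z)=\sum_{\substack{w\sim z\\ d(y',w)=k}}\gamma(y',w),\qquad k\,\gamma(y,z)=\sum_{\substack{w\sim z\\ d(y,w)=k-1}}\gamma(y,w).$$
Subtracting and using (3), we obtain
$$\gamma(y,z)=\sum_{w\sim z,\ w\in W'_e}\gamma(y,w)\qquad(z\in W_e).\tag{4}$$

### 3.3. Lifting to arcs

**Lemma 6.** *If $e=(y,y')$ is rigid, then $P(e)$ is a projection commuting with all $u_{xy}$ and $u_{xy'}$, $x\in X$.*

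*Proof.* Put $p_a=\sum_bu_{(a,b),y}$ and $q_b=\sum_au_{(a,b),y}$. Define $p'_a,q'_b$ in the same way using $y'$. An arc of $X$ changes exactly one coordinate, so $P=P(e)$ satisfies
$$P=\sum_bq_bq'_b,\qquad 1-P=\sum_ap_ap'_a.$$
Each sum is a row of norm one times a column of norm one. Thus $P$ and $1-P$ are self-adjoint contractions, and $0\le P\le1$.

We have $q_bP=Pq'_b$ and, taking adjoints, $Pq_b=q'_bP$. Hence $q_bP^2=Pq'_bP=P^2q_b$. Since $P\ge0$, it follows that $P$ commutes with $q_b$. Therefore
$$P^2=\sum_bq_bq'_bP=\sum_bq_bPq_b=P.$$
The same argument for $1-P$ shows that $P$ commutes with $p_a$, and hence with $u_{(a,b),y}=p_aq_b$. Reversing $e$ gives the statement for $y'$. ∎

The matrix with entries $u_{xy}u_{x'y'}$, with rows indexed by $(x,x')\in X^2$ and columns by $(y,y')\in Y^2$, is unitary. This follows directly from orthogonality in the rows and columns of $u$. Its entries between arcs and non-arcs vanish. So its restriction $U$ to arcs is unitary.

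In either graph, let $D$ be the distance matrix. Let $\partial$ be the arc-by-vertex matrix with $\partial_{(a,a'),c}=\delta_{ac}-\delta_{a'c}$. Then $U\partial_Y=\partial_Xu$, because both sides have entry $u_{xy}-u_{x'y}$ in position $((x,x'),y)$. Since $D$ is coherent, the symmetric matrix $M=-\partial D\partial^T$ satisfies
$$UM_YU^*=M_X.$$
For arcs $e$ and $g=(z,z')$ we have
$$M_{e,g}=h_e(z)-h_e(z').\tag{5}$$
Thus $M_{e,g}\ne0$ exactly when the underlying edges are in relation $\Theta$.

Let $\Pi$ be the diagonal matrix on the arcs of $X$ with entries $\varepsilon(x,x')$. By (5), $M_X$ vanishes between arcs of different directions, so it commutes with $\Pi$. Hence the self-adjoint matrix $Q=U^*\Pi U$ satisfies
$$QM_Y=M_YQ.\tag{6}$$

**Lemma 7.** *We have $Q_{e,f}=0$ unless $e$ and $f$ have the same tail. If $e$ is rigid, then $Q_{e,f}=Q_{f,e}=\delta_{ef}P(e)$ for all $f$. If $e$ is mobile, then $Q_{f,e}\ne0$ for some $f\ne e$.*

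*Proof.* Multiplying out, with the first sum running over the arcs of $X$,
$$\begin{aligned}
Q_{(y,y'),(z,z')}&=\delta_{yz}\sum_{(x,x')}\varepsilon(x,x')\,u_{x'y'}u_{xy}u_{x'z'}\\
&=\delta_{yz}\sum_{x'}u_{x'y'}P(y',y)\,u_{x'z'}.
\end{aligned}$$
This proves the first claim. With Lemma 6 it also proves the second.

Summing the first expression over $z'\sim y$ shows that row $e$ of $Q$ has sum $P(e)^*$. If that row has no nonzero off-diagonal entry, then $P(e)^*=Q_{e,e}$ is self-adjoint. As $Q=Q^*$, the third claim follows. ∎

Next we show that mobility passes to the opposite side of a square.

**Lemma 8.** *Let $e=(y,y')$ be mobile, and let $z\ne y'$ be a neighbour of $y$. Then there is a mobile arc $(z,w)$ with $w\sim y'$ and $w\ne y$.*

*Proof.* Let $f=(y,t)$ be any mobile arc with tail $y$. We claim that exactly one arc $f^z$ with tail $z$ crosses the cut $(W_f,W'_f)$, and that $f^z$ determines $f$.

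If $z=t$, the only crossing arc is $(z,y)$. Otherwise $z\in W_f$. Every neighbour $w\in W'_f$ of $z$ is then adjacent to $t$ and at distance two from $y$. By (3), $\gamma(y,w)=\gamma(t,w)=1$. By (4), there is exactly one such $w$. The equality $\gamma(y,w)=1$ also says that $y$ and $w$ have exactly two common neighbours, which are $z$ and $t$. So $w$ determines $t$, and the claim holds.

By (5), among the arcs $g$ with tail $z$, the entry $M_{g,f}$ is nonzero only for $g=f^z$, where it equals $\pm2$.

Choose $f\ne e$ with $Q_{f,e}\ne0$. By Lemma 7, every arc $g$ with $Q_{g,e}\ne0$ is mobile and has tail $y$. The $(f^z,e)$ entry of (6) therefore reduces to
$$Q_{f^z,e^z}\,M_{e^z,e}=M_{f^z,f}\,Q_{f,e}.$$
So $Q_{f^z,e^z}\ne0$. Since $f^z\ne e^z$, Lemma 7 shows that $e^z$ is mobile. This is the required arc. ∎

### 3.4. Proof of Proposition 3

(a) Let $e=(y,y')$ be mobile, and write $W=W_e$ and $W'=W'_e$. Suppose $(z,z')$ is a mobile arc from $W$ to $W'$. Applying (3) to this arc gives $\gamma(y,z')=\gamma(y,z)$. By (4), $z'$ is the only neighbour of $z$ in $W'$. By symmetry, $z$ is the only neighbour of $z'$ in $W$.

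Let $w\in W$ be adjacent to $z$. Lemma 8 gives a mobile arc $(w,w')$ with $w'\sim z'$ and $w'\ne z$. Hence $w'\in W'$.

Starting from $e$ and using connectivity of $W$, we conclude that every $z\in W$ has a unique neighbour $z'\in W'$. Moreover, $(z,z')$ is mobile, and $z\mapsto z'$ preserves adjacency. The same holds with $W$ and $W'$ exchanged.

Thus $Y\cong K_2\square Y[W]$, and the crossing edges are exactly the edges in the direction of $K_2$. By Feder's theorem, they form a direction in every prime factorization of $Y$.

(b) All arcs of such a direction are rigid, so $P$ does not depend on their orientation. For two rigid arcs $e,f$, Lemma 7 and (6) give $P(e)M_{e,f}=M_{e,f}P(f)$. Hence $P$ agrees on $\Theta$-related edges of the direction. It agrees on $\tau$-related edges by Lemma 4. By Feder's theorem, $P$ is constant on the direction.

Every vertex is the tail of an arc of this direction. So Lemma 6 shows that the constant is a projection commuting with all entries of $u$. ∎

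## 4. Proof of Theorem A

Call a quantum isomorphism *irreducible* if its entries act irreducibly on a Hilbert space. Let $u:X\to Y$ be irreducible.

For the moment, count each factor $K_2$ separately. Index all prime factors of $X$ and $Y$ by sets $I$ and $J$. Let $I_+$ and $J_+$ index the factors other than $K_2$. For $i\in I$, let $P_i$ be the function $P$ for the splitting of $X$ into $X_i$ and the remaining factors. For an arc $e=(y,y')$,
$$\sum_iP_i(e)=1,\qquad u_{xy}P_i(e)u_{x'y'}=\begin{cases}u_{xy}u_{x'y'}&\text{if }x_i\ne x'_i,\\0&\text{otherwise.}\end{cases}\tag{7}$$

By Proposition 3 and irreducibility, $P_i$ is constantly 0 or constantly 1 on each direction $j\in J_+$. By (7), there is a map $\kappa:J_+\to I$ with the following property: if $(y,y')$ has direction $j$ and $u_{xy}u_{x'y'}\ne0$, then $(x,x')$ has direction $\kappa(j)$. Applying the same argument to $u^T$ gives a map $\kappa':I_+\to J$.

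We claim that $\kappa(J_+)\subseteq I_+$. Fix a $Y_j$-fibre $L$, that is, a copy of $Y_j$ obtained by fixing the other coordinates. Let $N$ be an $X_{\kappa(j)}$-fibre. As in the proof of Lemma 2, the projection $q=\sum_{x\in N}u_{xy}$ is independent of $y\in L$. Choose $N$ with $q\ne0$. Then
$$|L|\,q=\sum_{x\in N}\sum_{y\in L}u_{xy}\le|N|\cdot1.$$
So $|X_{\kappa(j)}|\ge|Y_j|\ge3$, which proves the claim. Likewise $\kappa'(I_+)\subseteq J_+$.

Every arc of either graph occurs in some nonzero product $u_{xy}u_{x'y'}$. Hence $\kappa$ and $\kappa'$ are mutually inverse. Thus $n=m$, and arcs in the hypercube part of $X$ are paired only with arcs in the hypercube part of $Y$.

Now treat each hypercube as a single factor. Lemma 2 gives
$$u_{xy}=v^0_{x_0y_0}\prod_{j=1}^nv^j_{x_{\kappa(j)}y_j},\tag{8}$$
where the $v^j$ are mutually commuting quantum isomorphisms of the corresponding factors. A magic unitary is square, as one sees by summing its entries. So $r=s$.

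A nonzero C\*-algebra has an irreducible representation. This proves that $\mathcal O(X,Y)=0$ unless $r=s$ and $n=m$.

Assume these equalities. A tensor product of quantum isomorphisms of the factors is a quantum isomorphism of the products. So the formula in Theorem A defines a \*-homomorphism $\Phi$ from $\mathcal O(X,Y)$ to the right-hand side of (1). By (8), every irreducible representation of $\mathcal O(X,Y)$ factors through $\Phi$. Hence $\Phi$ is injective.

If $y,y'$ differ exactly in coordinate $j\ge1$, then $\Phi(P_i(y,y'))$ equals 1 in the summands with $\kappa(j)=i$ and 0 in the others. Taking products, the image of $\Phi$ contains the unit of each summand. Within a summand, summing $\Phi(u_{xy})$ over all but one coordinate of $x$ gives the generators of each tensor factor. So $\Phi$ is surjective. ∎

## 5. Proof of Theorem B

Call a graph *primitive* if it is connected and non-bipartite. Equivalently, $A^k$ has positive entries for all large $k$. Direct factors of a primitive graph are primitive, and they are twin-free if the graph is. Both properties are preserved by quantum isomorphisms, by Lemma 1. For twins, note that
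$$N(a)=N(b)\iff A^2(a,b)=A^2(a,a)=A^2(b,b).\tag{9}$$

The classical theory reduces direct products to Cartesian products using a *Cartesian skeleton*. This idea is due to Feigenbaum and Schäffer and was developed by Imrich and Hammack; see [9] and [8, Ch. 8]. We need a skeleton that is determined by colours, and use a relative neighbourhood graph.

For a primitive twin-free graph $X$, put
$$\rho(a,b)=\frac{A^2(a,b)}{\sqrt{A^2(a,a)A^2(b,b)}}\in[0,1].$$
Then $\rho(a,b)=1$ only for $a=b$. A *witness* for $(a,b)$ is a vertex $c$ with $\rho(a,c)>\rho(a,b)$ and $\rho(c,b)>\rho(a,b)$. Let $\operatorname{Sk}(X)$ be the simple graph in which distinct $a,b$ are adjacent when $\rho(a,b)>0$ and there is no witness.

**Lemma 9.** *For primitive twin-free graphs, skeletons are connected, and*
$$\operatorname{Sk}(X_1\times X_2)=\operatorname{Sk}(X_1)\square\operatorname{Sk}(X_2).$$
*A quantum isomorphism of such graphs is also a quantum isomorphism of their skeletons.*

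*Proof.* By downward induction on $\rho$, every pair with $\rho>0$ is joined by a path in the skeleton. Any two vertices are joined by an even walk in $X$, and hence by a chain of such pairs. So the skeleton is connected.

On a direct product, $\rho=\rho_1\otimes\rho_2$. If $a,b$ differ in both coordinates and $\rho(a,b)>0$, then $(b_1,a_2)$ is a witness. If $a_2=b_2$, any witness $c$ can be replaced by $(c_1,a_2)$. So in this case a witness exists exactly when $(a_1,b_1)$ has one. This proves the product formula.

Finally, $\rho$ is coherent, and by (C) the existence of a witness depends only on the colour of the pair. ∎

**Lemma 10.** *Let $u=\bigotimes_iv^i$, and let the $B_i$ be nonzero matrices with nonnegative entries. If $u^*(\bigotimes_iB_i)u$ has scalar entries, then so does each $C_i=(v^i)^*B_iv^i$, and $u^*(\bigotimes_iB_i)u=\bigotimes_iC_i$.*

*Proof.* The $(y,y')$ entry of $u^*(\bigotimes_iB_i)u$ is $\prod_iC_i(y_i,y'_i)$. The sum of the entries of $C_k$ equals that of $B_k$, which is a positive scalar. Now sum over $y_k,y'_k$ for all $k\ne i$. ∎

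**Proposition 11.** *Let $X=X_1\times\cdots\times X_n$ be primitive and twin-free, and let $u:X\to Y$ be an irreducible quantum isomorphism. Then $Y$ has a factorization $Y=Z_1\times\cdots\times Z_n$ such that $u=\bigotimes_iv^i$ for quantum isomorphisms $v^i:X_i\to Z_i$.*

*Proof.* Fix $i$. Apply Section 3 to $u:\operatorname{Sk}(X)\to\operatorname{Sk}(Y)$, splitting off the factor $\operatorname{Sk}(X_i)$. We first show that there are no mobile arcs.

Suppose there is one. By Proposition 3, $\operatorname{Sk}(Y)=K_2\square Z$ with all arcs $((0,z),(1,z))$ mobile. Choose an odd $k$ such that $A^k$ is positive on both $X$ and $Y$. The entrywise logarithm $F=\log A^k$ is an additive kernel. By (2), there are numbers $c(z)$ with
$$F((1,z),(b,w))-F((0,z),(b,w))=(-1)^bc(z).$$
The mixed second difference of $F$ in the two $K_2$-coordinates is therefore $-2c(z)$. By symmetry of $F$, it is also $-2c(w)$. So $c$ is constant, and
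$$A_Y^k=\begin{pmatrix}1&e^c\\e^c&1\end{pmatrix}\otimes R$$
for a real symmetric matrix $R$. A real symmetric matrix has a unique real symmetric $k$-th root when $k$ is odd. Hence
$$A_Y=\begin{pmatrix}\alpha&\beta\\\beta&\alpha\end{pmatrix}\otimes R^{1/k}$$
for some real $\alpha,\beta$. If $\alpha=0$, then $Y$ is bipartite. If $\beta=0$, it is disconnected. Otherwise $\alpha=\beta$, because $A_Y$ is a nonzero 0–1 matrix, and then $Y$ has twins. Each case is a contradiction.

By Proposition 3(b) and irreducibility, each $P_i$ is now constantly 0 or 1 on each prime direction of $\operatorname{Sk}(Y)$. Group the prime factors of $\operatorname{Sk}(Y)$ according to the unique $i$ with $P_i=1$. Then (7) and Lemma 2 give $u=\bigotimes_iv^i$.

Apply Lemma 10 with $B_i=A_{X_i}$. We get $A_Y=\bigotimes_iC_i$ and $A_{X_i}v^i=v^iC_i$. The matrix $C_i$ is self-adjoint, and by Lemma 1 its entries are 0 or 1. So it is the adjacency matrix of a graph $Z_i$. ∎

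*Proof of Theorem B.* Let $u:X\to Y$ be irreducible, and apply Proposition 11. Each $Z_i$ is prime. Otherwise Proposition 11, applied to an irreducible quantum isomorphism $Z_i\to X_i$, would factor $X_i$ nontrivially.

We now use the classical theorem that every isomorphism between direct products of primitive twin-free primes consists of a permutation of the factors and isomorphisms of the factors [8, Ch. 8]. Apply it to the two factorizations $\prod Z_i$ and $\prod Y_j$ of $Y$. It follows that $n=m$ and that $u$ has the form (8), without $v^0$. The last three paragraphs of Section 4 now apply unchanged.

For strong products, add a loop at every vertex. This does not change quantum isomorphisms. It turns connected graphs into primitive graphs, closed neighbourhoods into neighbourhoods, and strong products into direct products. It preserves primality, because direct factors of a fully looped graph are fully looped. ∎

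## 6. Proofs of Theorems C and D

*Proof of Theorem C.* Take $Y=X$ in (1). Every nonzero $\mathcal O(X_i,X_j)$ is a tensor factor of a nonzero summand: take $\kappa=(i\,j)$, or the identity if $i=j$. So $X$ has no quantum symmetry exactly when $r\le1$ and all $\mathcal O(X_i,X_j)$ are commutative.

Squaring $X$ doubles $r$ and leaves the second condition unchanged. This proves part 1 for connected graphs. By Theorem B, the same argument proves part 2 for primitive twin-free graphs.

In the remaining cases we must show that the square has quantum symmetry. By Schmidt's criterion [14], it suffices to find two nontrivial automorphisms with disjoint supports. Let the *flip* be the automorphism $(a,b)\mapsto(b,a)$.

- If $X$ is edgeless, both squares are edgeless with at least four vertices. Take two disjoint transpositions.
- Suppose $X$ is disconnected and has a component $V$ with at least two vertices. In either square, $V\times V$ is a union of components. Apply the flip separately on this set and on its complement.
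- Suppose $X$ is connected and bipartite, with parts $V_0,V_1$ and at least three vertices. In $X\times X$, use the same argument with the set $(V_0\times V_0)\cup(V_1\times V_1)$. If $X=K_2$, then $X\times X$ consists of two disjoint edges, which can be reversed separately.
- If $a,a'$ are twins in $X$, then exchanging $(a,b)$ and $(a',b)$ is an automorphism of $X\times X$ for each $b$. Use two different vertices $b$. ∎

*Proof of Theorem D.* If the factors can be matched, take the tensor product of their quantum isomorphisms. The converse for Cartesian products follows from Theorem A. Strong products reduce to direct products by adding loops.

So let $X=X_1\times\cdots\times X_n$ be any factorization of a primitive graph, and let $u:X\to Y$ be a quantum isomorphism. We show that $Y\cong\prod Y_i$ with $Y_i$ quantum isomorphic to $X_i$.

Let $\bar X$ be the graph obtained by identifying twins, and let $m_X$ be the diagonal matrix of the sizes of the twin classes. Then $\bar X$ is primitive and twin-free. Neighbourhoods in $X$ are products of nonempty neighbourhoods in the factors. Hence $\bar X=\prod\bar X_i$ and $m_X=\bigotimes m_{X_i}$.

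By (9), the relation of having equal neighbourhoods is coherent. For twin classes $E\ni x$ and $E'\ni y$, this means
$$\sum_{x'\in E}u_{x'y}=\sum_{y'\in E'}u_{xy'}.$$
The common value $\bar u_{EE'}$ therefore depends only on $E$ and $E'$. These values form a magic unitary. By Lemma 1, $\bar u$ is a quantum isomorphism $\bar X\to\bar Y$ with $m_X\bar u=\bar um_Y$.

Pass to an irreducible representation of $\bar u$. Proposition 11 gives $\bar Y=\prod Z_i$ and $\bar u=\bigotimes v^i$. Lemma 10 then gives $m_Y=\bigotimes m_i$, where $m_i=(v^i)^*m_{X_i}v^i$ is diagonal with scalar entries. By Lemma 1, $v^i_{ab}\ne0$ implies $m_{X_i}(a)=m_i(b)$. In particular, the diagonal entries of $m_i$ are positive integers.

Form $Y_i$ by replacing each vertex $b$ of $Z_i$ with $m_i(b)$ copies, where copies are adjacent exactly when their originals are. Then $Y\cong\prod Y_i$. Number the vertices within each twin class. The matrix with entry $\delta_{st}v^i_{ab}$ in position $((a,s),(b,t))$ is a quantum isomorphism $X_i\to Y_i$.

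If the $X_i$ are prime, then so are the $Y_i$, by the same argument applied from $Y_i$ to $X_i$. By McKenzie's theorem [12], the prime factorization of a primitive graph is unique up to order and isomorphism. So the $Y_i$ are the prime factors of $Y$. ∎
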